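\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\F}[1]{{\mathfrak #1}}
\newcommand\Homeo{\operatorname{Homeo}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[The Gal--K\k edra undistortion theorem]
{A short proof of the Gal--K\k edra undistortion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a homeomorphism of a compact space which fixes a class in
the first cohomology. Gal and K\k edra found a criterion for $g$ to be
undistorted among the homeomorphisms fixing that class. It applies,
for instance, when $g$ has two different local rotation numbers.

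We prove the criterion and its two main consequences using one explicit
step function on the universal cover and one telescoping sum. The proof
needs no sections of bundles, partitions of unity or homogenisation of
quasimorphisms.
\end{abstract}

\maketitle

\section{Introduction and the statement of the results}\label{S:intro}

Let $X$ be a compact path-connected space with a universal cover, and
let $\alpha$ be a singular one-cocycle with class
$\F a\in H^1(X;\B R)$. Compact spaces are Hausdorff here, as they are
implicitly in \cite{GK}, which relies on their paracompactness. We write
$\int_\gamma\alpha$ for the value of $\alpha$ on a path $\gamma$, and
$\Homeo(X,\F a)$ for the stabiliser of $\F a$ in the homeomorphism
group. For $h$ in this stabiliser the cocycle $h^*\alpha-\alpha$ is
exact, so its integral along a path from $x$ to $y$ may be written
$$
\int_x^y (h^*\alpha-\alpha).
$$
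Gal and K\k edra \cite{GK} detect undistorted homeomorphisms by means of
the functions
$$
\F G_x(g,h):=\int_x^{hx}(g^*\alpha-\alpha),
\qquad
\F q(h):=\int_x^y(h^*\alpha-\alpha),
$$
where $x,y\in X$ are given points. This note gives a short proof of
their general criterion and of the two theorems which they derive
from it. Their results on the cohomology class of $\F G_x$ are a separate
matter and are not treated here.

\subsection{The choice of a cocycle}

Call $\alpha$ {\bf tame} if, for each $h\in\Homeo(X,\F a)$,
$$
\sup_{x,y\in X}\left|\int_x^y(h^*\alpha-\alpha)\right|<\infty.
$$
In Section \ref{S:tame} we write down a tame representative of every
class.

The arguments of \cite{GK} are carried out for a representative which
makes these integrals continuous in $x$ and $y$. The later version
\cite{GK2} states this convention explicitly. Every such representative
is tame, because $X$ is compact, so the statements below include the
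original ones. Some convention is unavoidable: Theorems \ref{T:main} and
\ref{T:rotation} fail for arbitrary singular cocycles
(Example~\ref{E:wild}).

\subsection{Undistorted homeomorphisms}

An element $g$ of a group $G$ is {\bf distorted} if it lies in a subgroup
with a finite symmetric generating set $S$ for which the word length
satisfies $|g^n|_S=o(n)$. Otherwise it is {\bf undistorted}, and it is
then undistorted in every subgroup of $G$ containing it. Powers of a
distorted element are distorted.

The general criterion reads as follows. Its proof is in Section
\ref{SS:main}.

\begin{theorem}[{\cite[Theorem 3.4]{GK}}]\label{T:main}
Let $\alpha$ be tame, let $g\in\Homeo(X,\F a)$ and let $x,y\in X$.
Assume that $|\F G_x-\F G_y|\leq D$ on
$\langle g\rangle\times\langle g\rangle$. If $|\F q(h)|>D$ for some
$h\in\langle g\rangle$, then $g$ is undistorted in $\Homeo(X,\F a)$.

In particular, $g$ is undistorted whenever $\F G_x$ and $\F G_y$ are
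bounded on $\langle g\rangle$ and $\F q$ is not.
\end{theorem}

The next statement, proved in Section \ref{SS:fixed}, holds for any
representative~$\alpha$.

\begin{theorem}[{\cite[Theorem 1.1]{GK}}]\label{T:fixed}
If $g\in\Homeo(X,\F a)$ fixes $x$ and $y$ and
$\int_x^y(g^*\alpha-\alpha)\neq0$, then $g$ is undistorted in
$\Homeo(X,\F a)$.
\end{theorem}

Now let $\F a$ lie in $H^1(X;\B Z)\subseteq H^1(X;\B R)$. Choose a path
$\eta$ from $x$ to $gx$. The {\bf local rotation number} of $g$ at $x$ is
$$
r_x(g):=-\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\int_{g^j\eta}\alpha
\quad\in\B R/\B Z,
$$
provided the limit exists in $\B R$. Another choice of $\eta$ adds the
same integer to every term, since $g$ preserves $\F a$. The limit does
exist when $\F G_x$ is bounded on $\langle g\rangle$, which is the case
considered in \cite{GK} (see Remark~\ref{R:definition}). We prove the
following in Section~\ref{SS:rotation}.

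\begin{theorem}[{\cite[Theorem 1.3]{GK}}]\label{T:rotation}
Let $\alpha$ be a tame cocycle whose class $\F a$ is integral, and let
$g\in\Homeo(X,\F a)$. If $r_x(g)$ and $r_y(g)$ exist and differ for some
$x,y\in X$, then $g$ is undistorted in $\Homeo(X,\F a)$.
\end{theorem}

\subsection*{Historical remarks}

The proofs in \cite{GK,GK2} have three stages. First, a continuous
representative is obtained from the existence of sections of bundles with
contractible fibre, together with a correspondence between cocycles and
equivariant functions on an auxiliary covering. Maruyama \cite{Ma}
follows the same route for bundle automorphisms. Second, a pseudo-norm is
compared with word length. Third, $\F q$ is shown to be a quasimorphism
and is homogenised, and the theorem on rotation numbers is reduced to this
case.

We replace the first stage by formula \eqref{Eq:F}, which uses only a
finite cover of $X$ and treats real and integer coefficients together.
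We omit the third stage. The second survives as Lemma \ref{L:mean}, and
its idea is standard. Forms of it occur in Polterovich \cite{Po}, Franks
and Handel \cite{FH}, and Calegari and Freedman \cite[Section 6.2]{CF},
and an abstract version is given in \cite{BKMS}.

Covering the image of a compact fundamental domain by finitely many
translates is the idea of the \v{S}varc--Milnor lemma. For its use with
homeomorphism groups see Militon \cite{Mi} and Mann and Rosendal
\cite{MR}. Discontinuous cocycles with a related boundedness property
appear in Brandenbursky and Marcinkowski \cite{BM}. The choice of path in
Section~\ref{SS:rotation} is the one made for invariant circles in
\cite[Section 2.4]{GK2}.

\section{Tame cocycles}\label{S:tame}

\begin{lemma}\label{L:tame}
Every class $\F a\in H^1(X;\B R)$ has a tame representative. It can be
taken integer valued if $\F a$ is integral.
\end{lemma}

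\begin{proof}
Regard $\F a$ as a homomorphism $\pi\to\B R$, where $\pi$ is the deck
group of the universal cover $\widetilde X$. Cover $X$ by the interiors
of finitely many compact sets, each inside an evenly covered open set.
Lift each of them to one sheet, and let $K$ be the union of the lifts.
Then $K$ is compact, it meets every fibre in a finite set, and the
translates of its interior cover $\widetilde X$. So we may define
\begin{equation}\label{Eq:F}
F(z):=\max\{\F a(d)\mid d\in\pi,\ z\in dK\},
\qquad z\in\widetilde X.
\end{equation}
This function has three properties.
\begin{enumerate}
\item $F(dz)=F(z)+\F a(d)$ for all $d\in\pi$.
\item Every fibre contains a point of $K$ at which $F$ vanishes. Indeed,
if $d$ attains the maximum at $z$, then $d^{-1}z$ is such a point.
\item $F$ is bounded below on every compact set, because such a set is
covered by finitely many translates of $K$.
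\end{enumerate}
By (1), the formula
$\int_\gamma\alpha:=F(\tilde\gamma(1))-F(\tilde\gamma(0))$
is independent of the lift $\tilde\gamma$ of $\gamma$ and defines a
cocycle in the class $\F a$. It is integer valued if $\F a$ is integral.

Let $\tilde h$ be a lift of $h\in\Homeo(X,\F a)$ and put
$u:=F\circ\tilde h-F$. Then
$$
\int_\gamma(h^*\alpha-\alpha)=u(\tilde\gamma(1))-u(\tilde\gamma(0)),
$$
so it suffices to bound $u$. As $h$ preserves $\F a$, we have
$\F a(\tilde hd\tilde h^{-1})=\F a(d)$, and so $u$ is constant on fibres
by (1). Evaluating $u$ at the points given by (2), and using (3), we get
$$
u\geq\inf_{\tilde hK}F>-\infty.
$$
The same argument for $\tilde h^{-1}$ bounds
$F\circ\tilde h^{-1}-F=-u\circ\tilde h^{-1}$ from below. Hence $u$ is
bounded.
\end{proof}

\section{Distortion}\label{S:distortion}

\subsection{A telescoping sum}

\begin{lemma}\label{L:mean}
If $\alpha$ is tame and $g$ is distorted in $\Homeo(X,\F a)$, then for
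every path $\gamma$
$$
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}
\int_{g^j\gamma}(g^*\alpha-\alpha)=0.
$$
\end{lemma}

\begin{proof}
The sum equals $\int_{g^n\gamma}\alpha-\int_\gamma\alpha$. Take a finite
symmetric set $S\subseteq\Homeo(X,\F a)$ with $|g^n|_S=o(n)$. By
tameness there is a constant $C$ such that applying an element of $S$ to
any path changes the integral of $\alpha$ by at most $C$. Applying $g^n$
to $\gamma$ one letter at a time changes it by at most
$C|g^n|_S=o(n)$.
\end{proof}

In the three proofs below, $\gamma$ is a path from $x$ to $y$.

\subsection{Proof of Theorem \ref{T:main}}\label{SS:main}
Suppose that $g$ is distorted. Then so is every $h\in\langle g\rangle$.
Since $h^*\alpha-\alpha$ is exact, we may replace $h^j\gamma$ by a path
which visits $h^jx$, $x$, $y$ and $h^jy$ in turn. This gives
$$
\int_{h^j\gamma}(h^*\alpha-\alpha)
=-\F G_x(h,h^j)+\F q(h)+\F G_y(h,h^j).
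$$
These numbers all lie within $D$ of $\F q(h)$, and their averages tend to
zero by Lemma \ref{L:mean}. Hence $|\F q(h)|\leq D$.
\qed

\subsection{Proof of Theorem \ref{T:fixed}}\label{SS:fixed}
The chain $g\gamma-\gamma$ is a cycle, so
$\F q(g)=\int_{g\gamma-\gamma}\alpha$ depends only on the class of
$\alpha$. By Lemma \ref{L:tame} we may take $\alpha$ tame. Both $\F G_x$
and $\F G_y$ vanish on $\langle g\rangle$, so Theorem \ref{T:main}
applies with $D=0$ and $h=g$.
\qed

\subsection{Proof of Theorem \ref{T:rotation}}\label{SS:rotation}
Let $\eta$ be a path from $x$ to $gx$. Let $\eta'$ be the path from $y$
to $gy$ which follows $\gamma$ backwards, then $\eta$, then $g\gamma$.
We have
$$
\int_{g^j\eta'}\alpha-\int_{g^j\eta}\alpha
=\int_{g^j\gamma}(g^*\alpha-\alpha).
$$
If $g$ were distorted, averaging over $j$ and applying Lemma
\ref{L:mean} would give $r_x(g)=r_y(g)$.
\qed

\subsection{Remarks on the hypotheses}
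The proofs are complete. The following remark and example only compare
our statements with those of \cite{GK}.

\begin{remark}\label{R:definition}
Our formula for $r_x(g)$ is the limit formula of
\cite[Section 3.3]{GK}. Here is why it agrees with the cohomological
definition given there. Put
$b(n):=-\sum_{j=0}^{n-1}\int_{g^j\eta}\alpha$. Integrating along
$\eta,g\eta,\dots,g^{n-1}\eta$ gives
$$
\F G_x(g^m,g^n)=b(m)-b(m+n)+b(n),\qquad m,n\geq0.
$$
If $|\F G_x|\leq M$ on $\langle g\rangle$, then both sequences $M\pm b$
are subadditive, so $b(n)/n$ has a finite limit by Fekete's lemma. If
$\alpha$ is integer valued, the class of this cocycle in
$H^2_{\mathrm b}(\B Z;\B Z)\cong\B R/\B Z$ is by definition the
asymptotic slope, modulo $\B Z$, of any integer primitive. For $n\geq0$
such a primitive equals $b(n)+kn$ with $k\in\B Z$ fixed, so the class is
$r_x(g)$.
\end{remark}

\begin{example}\label{E:wild}
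Let $X=\B R/\B Z$, let $\F a$ be the standard generator of
$H^1(X;\B Z)$, and let $g$ be the rotation by an irrational number
$\theta$. It is distorted in $\Homeo(X)$ by \cite[Theorem C]{CF}; see also
\cite{Av}. It is then distorted in the index two subgroup
$\Homeo(X,\F a)$, because a finite index subgroup of a finitely generated
group is finitely generated and quasi-isometrically embedded.

The numbers $n\theta$ and $\frac12+n\theta$, for $n\in\B Z$, are pairwise
distinct modulo one. Hence there is a function $F\colon\B R\to\B Z$ with
$$
F(t+1)=F(t)+1,\qquad F(n\theta)=0,\qquad
F(\tfrac12+n\theta)=\lfloor n/2\rfloor.
$$
Its increments along lifted paths define a cocycle $\alpha$ in the class
$\F a$. For $x=0$ and $y=\frac12$ we find $\F G_x(g^m,g^n)=0$ and
$$
\F G_y(g^m,g^n)
=\left\lfloor\tfrac{m+n}2\right\rfloor
-\left\lfloor\tfrac m2\right\rfloor
-\left\lfloor\tfrac n2\right\rfloor\in\{0,1\}.
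$$
Yet $\F q(g^n)=\lfloor n/2\rfloor$ is unbounded, $r_x(g)=0$ and
$r_y(g)=\frac12$. So the condition on $\alpha$ cannot be dropped from
Theorem \ref{T:main} or Theorem \ref{T:rotation}.
\hfill$\diamondsuit$
\end{example}

\end{document}
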